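# A Target and a Floor: A Short Proof of the 0.732 Order-Competitive Ratio for Online Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order-competitive ratio compares an online algorithm that does not know the arrival order with the best one that does. Chen, Sun, and Tang (EC 2024) showed that a randomized algorithm attains a ratio of $0.732$ for online single selection. We give a short, self-contained proof of their theorem, with exactly the same constant. Our algorithm fixes a fallback reward in advance and pursues its target subject to one additive test. The analysis rests on a single inequality about stopping times, which bounds the algorithm from below and the online optimum from above. We also show that without the test, no distribution of targets achieves more than $e/(e+1)\approx 0.7311$.

## 1 Introduction

When the input of an online problem is drawn from known distributions, there is more than one natural benchmark. Take the prophet problem, in which $n$ boxes with independent random values are opened one at a time, and a gambler may keep one value at the moment it is revealed. The traditional benchmark is the expected maximum. The gambler can always secure half of it, and in general no more [KS78, SC84].

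A second benchmark is the best online algorithm for the actual arrival order. Ezra, Feldman, Gravin, and Tang [EFGT23] asked what fraction of it can be obtained without knowing that order, and called this fraction the *order-competitive ratio*. For deterministic algorithms they proved that the answer is $(\sqrt5-1)/2\approx0.618$. Chen, Sun, and Tang [CST24] then reached $0.732$ with a randomized algorithm, which guesses the online optimum and treats the guess as a target.

### 1.1 Our Contributions

We give a simpler proof of the main theorem of [CST24].

**Theorem 1.1.** *Online single selection admits a randomized order-unaware algorithm whose order-competitive ratio is at least $0.732$.*

**Our Techniques.** Let $M$ be the expected maximum and let $g$ be the target. As in [CST24], the aim is to earn $g$ when $g$ is below the online optimum, and $\max(M-g,\,g/2)$ otherwise.

The algorithm of [CST24] compares its running target with the expected maximum of the remaining boxes. On detecting an overestimate, it switches to a single threshold optimized for those boxes. Its analysis uses four inductions, an auxiliary two-threshold algorithm, and the classical prophet inequality.

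We rely instead on the following observation (Lemma 2.1).

> **Observation.** Give each box an arbitrary threshold. Define the *level* of a box as its threshold plus the expected excesses over their thresholds of all boxes up to and including it. Treat selecting nothing as a final box with value and threshold zero. Then the reward of the threshold algorithm and the online optimum both lie between the lowest and the highest level.

This lets us build the fallback guarantee into the algorithm. We fix the *floor* $f=\max(M-g,\,g/2)$ at the start and give every box the threshold $f$. When a box arrives, we try to bring its level to $g$, and we refuse if the total expected excess would fall below $f$. The lower half of the observation then guarantees a reward of $f$. The upper half, with a one-line bound on $M$, shows that we never refuse when the target is below the optimum.

The proof therefore needs no continuation values, backward induction, or auxiliary algorithm. The algorithm needs no expected maxima of the remaining boxes and no optimized fallback threshold.

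Three ingredients come from [CST24]: the rule that turns a target into thresholds, the two guarantees stated above, and the distribution of the target. What is new is the floor test and the analysis by levels. We also include the final calculation, which [CST24] omits. No earlier result is used as a black box.

**Hardness Result.** One might hope to simplify further by dropping the test. Section 4 shows that the ratio would then be at most $e/(e+1)<0.732$. That section plays no part in the proof of Theorem 1.1.

### 1.2 Related Works

Chen, Sun, and Tang [CST24] also proved upper bounds of about $0.829$ for all randomized algorithms and about $0.758$ for their own family. In October 2026, Peng and Tang [PT26] still listed $0.732$ and $0.829$ as the known bounds. Ezra and Garbuz [EG23] studied the ratio under combinatorial constraints.

Lemma 2.1 combines two classical ideas. Its lower bound splits the selected value into a threshold ("revenue") and an excess ("utility"), as in standard proofs of the prophet inequality [SC84, FGL15]. See Zhang [Z26] for a recent account of the single-threshold case. Its upper bound on the online optimum is an instance of martingale duality for optimal stopping [DK94, R02, HK04], with the centered sum of excesses as the martingale.

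## 2 Preliminaries

There are $n$ boxes with independent nonnegative values and known distributions. They arrive in an order fixed in advance, and each reveals its identity and value on arrival. An algorithm may select at most one box, and only when that box arrives. We write $v_1,\dots,v_n$ for the values in order of arrival, and set
$$M=\mathbb E\big[\max_t v_t\big],\qquad x^+=\max(x,0).$$
We assume $0<M<\infty$. The case $M=0$ is trivial. If $M=\infty$, then some box has infinite mean, and waiting for it is optimal.

**Online Benchmark.** Let $\mathsf{OPT}$ be the largest expected reward of an online algorithm that is told the order. Clearly $\mathsf{OPT}\le M$.

**Order-Competitive Ratio.** An algorithm is *order-unaware* if it is given the distributions but not the order. It is *$\Gamma$ order-competitive* if its expected reward is at least $\Gamma\cdot\mathsf{OPT}$ for every instance and every order.

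### 2.1 Threshold algorithms

A *plan* is a vector $\tau=(\tau_1,\dots,\tau_n)$ of nonnegative thresholds. Let $\mathsf{THR}(\tau)$ be the expected reward from selecting the first box with $v_t\ge\tau_t$. We represent selecting nothing by a dummy box with $v_{n+1}=\tau_{n+1}=0$. For $t\le n+1$, define the *accumulated utility* and the *level*
$$U_t=\sum_{i\le t}\mathbb E\big[(v_i-\tau_i)^+\big],\qquad \ell_t=\tau_t+U_t .$$
In particular, the level of the dummy box is the *total utility* $U_n$.

**Lemma 2.1.** *Every plan satisfies*
$$\min_{t\le n+1}\ell_t\;\le\;\mathsf{THR}(\tau)\;\le\;\mathsf{OPT}\;\le\;\max_{t\le n+1}\ell_t
\qquad\text{and}\qquad M\le\max_t\tau_t+U_n .$$

*Proof.* Let $\sigma\in\{1,\dots,n+1\}$ be the box selected by an arbitrary online algorithm. Then
$$v_\sigma\le\tau_\sigma+\sum_{i\le\sigma}(v_i-\tau_i)^+, \tag{1}$$
with equality if $\sigma$ is the first box to reach its threshold. The event $\{\sigma\ge i\}$ is decided before $v_i$ is seen, so it is independent of $v_i$. Hence the right side of (1) has expectation
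$$\mathbb E[\tau_\sigma]+\sum_i\Pr[\sigma\ge i]\cdot\mathbb E\big[(v_i-\tau_i)^+\big]=\mathbb E[\tau_\sigma+U_\sigma]=\mathbb E[\ell_\sigma].$$
Thus every online algorithm earns at most an average of the levels, and the threshold algorithm earns exactly such an average. This proves the first statement. For the second, take expectations in $\max_t v_t\le\max_t\tau_t+\sum_i(v_i-\tau_i)^+$. ∎

## 3 Targeted Value Algorithms with a Floor

We prove Theorem 1.1 in the following exact form. The constant is the one in [CST24], written differently.

**Theorem 3.1.** *Let $c\in(\frac12,\frac23)$ be the unique solution of $(6c-3)e^{2c}=1$. There is a randomized order-unaware algorithm that is $\Gamma$ order-competitive, where*
$$\Gamma=\frac1{c+\ln(9/4)}>0.732 .$$

**The Algorithm.** Given a target $g\in[M/2,M]$, define the floor
$$f=\max(M-g,\;g/2),\qquad\text{so that}\qquad f\le M/2\le g .$$
Start from the plan in which all $n$ boxes have threshold $f$. When box $t$ arrives:

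1. **Propose.** Find the smallest threshold that gives the box a level of at least $g$, namely
$$x_t=\min\big\{x\ge0:\ U_{t-1}+\mathbb E[\max(v_t,x)]\ge g\big\}.$$
2. **Test.** Change $\tau_t$ to $x_t$ if the resulting plan has total utility at least $f$. Otherwise keep $\tau_t=f$.
3. **Select** the box if $v_t\ge\tau_t$.

All boxes yet to arrive have threshold $f$, so their contribution to the total utility does not depend on their order. The algorithm is therefore order-unaware.

Steps 1 and 2 do not use the realized values, so in the analysis we run them for all $n$ boxes. The expected reward $\mathsf{ALG}(g)$ is then $\mathsf{THR}(\tau)$ for the final plan $\tau$.

**Analysis.** The map $x\mapsto\mathbb E[\max(v_t,x)]$ is continuous and at least $x$. So $x_t$ exists, and $x_t\le g$. If $x_t>0$, continuity shows that it gives the box a level of exactly $g$. If $x_t=0$, it gives the level $U_t\ge g$. In both cases,
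$$\tau_t=x_t\quad\Longrightarrow\quad \ell_t=\max(g,U_t). \tag{2}$$
Changes to later thresholds affect neither $U_t$ nor $\ell_t$.

**Lemma 3.2.** *For every order, $\mathsf{ALG}(g)\ge f$. If $g<\mathsf{OPT}$, then $\mathsf{ALG}(g)\ge g$.*

*Proof.* By Lemma 2.1, the initial plan has $U_n\ge M-f\ge f$, and the test preserves $U_n\ge f$. So in the final plan the dummy box has level at least $f$. Every other box either has threshold $f$ or satisfies (2), so its level is also at least $f$. Lemma 2.1 gives $\mathsf{ALG}(g)\ge f$.

Now let $g<\mathsf{OPT}$, and consider the plan being tested at any stage. Its thresholds are all at most $g$. Each box either satisfies (2) or has threshold at most $f$, so all levels are at most $\max(g,\,f+U_n)$. Applied to this plan, Lemma 2.1 gives
$$M\le g+U_n\qquad\text{and}\qquad g<\mathsf{OPT}\le\max(g,\,f+U_n).$$
Hence $U_n\ge M-g$ and $U_n>g-f$. By the definition of $f$, one of these two lower bounds equals $f$. So every test is passed.

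The final plan therefore has $\ell_t=\max(g,U_t)\ge g$ for all $t\le n$. For this plan Lemma 2.1 gives $g<\mathsf{OPT}\le\max(g,U_n)$, so $\ell_{n+1}=U_n>g$ as well. All levels are at least $g$, and thus $\mathsf{ALG}(g)\ge g$. ∎

### 3.1 Proof of Theorem 3.1

Scale the values so that $M=1$. Let $D(g)=g-f=\min(2g-1,\;g/2)$ be the gap between the target and the floor. Lemma 3.2 says that
$$\mathsf{ALG}(g)\ge g-D(g)\cdot\mathbf 1[g\ge\mathsf{OPT}].$$

The two branches of $D$ meet at $g=\frac23$, and the equation defining $c$ gives
$$\int_c^{2/3}\frac{dg}{2g-1}=\frac12\ln\frac1{6c-3}=c.$$
Using $\frac g{2g-1}=\frac12+\frac1{2(2g-1)}$, we obtain
$$\int_c^1\frac{dg}{D(g)}=c+2\ln\frac32=\frac1\Gamma,
\qquad
\int_c^1\frac{g\,dg}{D(g)}=\frac12\Big(\frac23-c\Big)+\frac c2+\frac23=1 .$$
By the first identity, $\Gamma/D(g)$ is a probability density on $[c,1]$. Draw the target from it. By the second identity and $\mathsf{OPT}\le1$,
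$$\mathbb E[\mathsf{ALG}(g)]\;\ge\;\Gamma\int_c^1\Big(\frac g{D(g)}-\mathbf 1[g\ge\mathsf{OPT}]\Big)dg\;\ge\;\Gamma\big(1-(1-\mathsf{OPT})\big)=\Gamma\cdot\mathsf{OPT}.$$

Finally, $(6x-3)e^{2x}$ is increasing on $[\frac12,\frac23]$, and at $x=0.555$ it equals $0.33\,e^{1.11}>0.33\cdot3.033>1$. So $c<0.555$. Since $\ln(9/4)<0.811$, we get $\Gamma>1/1.366>0.732$. ∎

## 4 Hardness Result

Suppose we skip the test and always set $\tau_t=x_t$. By (2), we then have $x_t=(g-U_t)^+$, so this is exactly the warm-up algorithm of [CST24, Section 3]. It is shown there to achieve $0.656$ with a random target. We show that no better choice of target brings it to $0.732$. The instance adapts the mix of deterministic and rare boxes used in [EFGT23, CST24].

**Theorem 4.1.** *Without the test, the order-competitive ratio is at most $e/(e+1)$, even if the target $g\ge0$ is drawn from a distribution tailored to the instance.*

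*Proof.* Let $r=1-1/e$, let $m$ be a positive integer, and let $\delta\in(0,1)$. Take $m+1$ *sure* boxes of value $1$. Take also $m$ *rare* boxes, each worth $r/(m\delta)$ with probability $\delta$ and $0$ otherwise. For $0\le k\le m$, the order $\pi_k$ consists of $k$ pairs (sure, rare), then the other sure boxes, then the other rare boxes.

An algorithm that knows the order can take the first nonzero value among the first $k$ rare boxes, and failing that, the next sure box. Hence
$$\mathsf{OPT}(\pi_k)\ge(1-\delta)^m\,(1+kr/m).$$

Fix a target. In the order $\pi_m$, let $j$ be the number of rare boxes preceding the first sure box whose threshold is at most $1$. Set $j=\infty$ if there is no such box. The orders $\pi_k$ and $\pi_m$ agree in their first $2k+1$ positions, which leaves two cases.

- If $k\ge j$, the algorithm stops by position $2j+1$ and earns at most $1+jr/m$ in expectation.
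- If $k<j$, the first $k+1$ sure boxes have thresholds above $1$. Such a box adds no utility, so the sure boxes directly after position $2k+1$ receive the same threshold as the box in that position. No sure box is selected, and the expected reward is at most $r$.

Now draw $k\in\{0,\dots,m\}$ with
$$\Pr[k\ge i]=\frac{1-r}{1-r+ir/m}\qquad(0\le i\le m).$$
If $j=\infty$, the expected reward is at most $r<1$. Otherwise it is at most $r+\Pr[k\ge j]\,(1-r+jr/m)=1$. So every target, and hence every distribution of targets, earns at most $1$.

On the other hand, as $\delta\to0$ and then $m\to\infty$,
$$\mathbb E[\mathsf{OPT}(\pi_k)]\ge(1-\delta)^m\Big(1+\frac rm\sum_{i=1}^m\Pr[k\ge i]\Big)\longrightarrow1+\int_0^r\frac{1-r}{1-r+z}\,dz=1+\frac1e .$$
A ratio that holds for every order also holds on average over $k$, so it is at most $e/(e+1)$. ∎
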